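\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[ruled,vlined,algo2e,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\mathsf{T}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\avg}{avg}
\newcommand{\PosSLP}{\textup{\textsc{PosSLP}}}
\newcommand{\SSSG}{\textup{\textsc{SuccinctSSG}}}

\title{Exact Values of Stochastic Games:\\ Simultaneous Moves versus Succinct Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the exact comparison of the value of a stochastic game with a rational number, when the number of positions is unbounded and in each position one of the players has a bounded number of actions. For Everett's recursive games and Gillette's undiscounted games, we prove that this problem is polynomial time equivalent to solving Condon's turn-based simple stochastic games with probabilities given by straight-line programs. The main step is a globally convergent second order method that removes simultaneous moves. Its cost is polynomial in the size of the game and in the \emph{double} logarithm of the inverse accuracy and inverse stop probability.
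\end{abstract}

\section{Introduction}

A finite two-player zero-sum \emph{stochastic game} \cite{Shapley} has positions $1,\dots,N$. In position $i$, Player~I selects one of $m_i$ rows and Player~II, at the same time, one of $n_i$ columns. The selected entry specifies a reward, which Player~II pays to Player~I, and a lottery that determines the next position. Three classical models differ in how a play is evaluated.

{\it Shapley games.} Every lottery ends the play with positive probability, and the payoff is the total reward. The values form the unique fixed point of a contraction \cite{Shapley}.

{\it Gillette games.} Play never ends, and the payoff is the lower limit of the average reward \cite{Gillette}. Mertens and Neyman \cite{MN} proved that values exist and are limits of normalized values of Shapley games.

{\it Everett games.} Play may or may not end, and a payment is made only when it does \cite{Everett}. If Player~I simply wins upon reaching a target, the game is a \emph{concurrent reachability game}. It is \emph{deterministic} if all lotteries are trivial.

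We define the \emph{order} of a game as $\max_i\min(m_i,n_i)$. The games of order~$1$ are the \emph{turn-based} games, among them Condon's \emph{simple stochastic games} \cite{Condon}.

\subsubsection*{Our Results}

Hansen, Kouck\'y, Lauritzen, Miltersen and Tsigaridas \cite{HKLMT} showed how to solve all three kinds of games exactly in polynomial time when $N$ is constant, and asked how the complexity really depends on $N$. For unbounded $N$ a value can have exponential algebraic degree, already with two actions \cite{EY08,HKLMT}. The natural exact question is then the \emph{threshold problem}: is the value of a given position at least a given rational number?

We determine the complexity of this problem, up to polynomial time reductions, for every fixed order. Call a game \emph{succinct} if its numerical data are given by straight-line programs instead of in binary, and let \SSSG{} be the threshold problem for succinct simple stochastic games.

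\begin{theorem}\label{thm:main}
Fix $k\geq 2$. The following problems are equivalent under polynomial time Turing reductions.
\begin{enumerate}[(i)]
\item The threshold problem for deterministic concurrent reachability games with two actions per player.
\item The threshold problem for Everett games of order at most $k$.
\item The threshold problem for Gillette games of order at most $k$.
\item The threshold problem for succinct Shapley, Everett or Gillette games of order at most $k$.
\item \SSSG.
\end{enumerate}
\end{theorem}

Thus simultaneous moves are worth exactly as much as the ability to write probabilities with exponentially many bits. The theorem is a counterpart for concurrent games of the equivalences that Andersson and Miltersen \cite{AM} proved for turn-based games. It also ties two questions together. Recall that \PosSLP{} asks whether a straight-line program computes a positive integer, and that it captures polynomial time with unit cost exact arithmetic \cite{ABKM}.

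\smallskip
\emph{The problems (i)--(iv) are polynomial time equivalent to \PosSLP{} if and only if \SSSG{} is. In particular, they are equivalent to \PosSLP{} if simple stochastic games with arbitrary probabilities can be solved with a number of field operations and comparisons polynomial in the number of nodes.}
\smallskip

The reduction to turn-based games rests on the following algorithm, which also applies to real data.

\begin{theorem}\label{thm:alg}
Fix $k$. Let $\Gamma$ be a Shapley game of order at most $k$ and size $n$, with rewards of absolute value at most $B\geq1$ and stop probabilities at least $\lambda$, and let $0<\epsilon\leq1$. The value vector of $\Gamma$ can be computed to within $\epsilon$ using field operations, comparisons, and calls to a subroutine that solves turn-based Shapley games. The number of operations, the number of calls and the sizes of the turn-based games are polynomial in $n$ and $\log\log\frac{2B}{\lambda\epsilon}$.
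\end{theorem}

The degree of the polynomial is $k^{O(k)}$. No starting point and no nondegeneracy assumption are needed. Two things are left open. We do not prove that the problems of Theorem~\ref{thm:main} reduce to \PosSLP. And when both players have unboundedly many actions in the same position, only our lower bound applies.

We briefly recall what was known. Oliu-Barton \cite{OB} improved the running times of \cite{HKLMT} to a polynomial in the number of pure stationary strategies. OpenAI \cite{OpenAI} recently gave polynomial time algorithms for solving simple stochastic games and for approximating Shapley games. Asadi, Chatterjee, Ibsen-Jensen and Totzke \cite{ACIT} extended the latter to Gillette games. These running times are polynomial in the number of requested digits, whereas an exact comparison can require exponentially many digits. The threshold problem is \PosSLP-hard, as shown by Asadi and Chatterjee \cite{AC}, strengthening a result of Etessami and Yannakakis \cite{EY08}. For discounted games and stopping reachability games with binary data it is \PosSLP-complete \cite{RMDP}. We know of no earlier matching upper and lower bounds for Everett or Gillette games. We also know of no strongly polynomial algorithm for simple stochastic games; see \cite{LXF,Zwick} for partial results.

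Our upper bound follows a familiar plan \cite{Tiwari,ABKM}: compute exponentially many digits by a quadratically convergent method, and then apply a separation bound. The difficulty is that the Shapley game approximating a Gillette game has a doubly exponentially small stop probability. Polynomially many correct digits need not suffice to start Newton's method, and Newton's method for Shapley games \cite{PA} does not converge globally \cite{Wal}.

We replace each $k\times k$ matrix game by the maximum of a list of lower estimates of order $k-1$. An estimate confines Player~I to a hyperplane, but lets him make a small correction off it, which is charged by a bound for bilinear terms in the manner of McCormick \cite{McCormick}. We solve the resulting game recursively and use its solution to extend all the lists. At the position where this solution is furthest below the true value, one column of the local matrix turns out to be much more accurate than before. That column supplies both a better linearization point and a better hyperplane, and the two gains multiply. We do not know which position or column this is. That does no harm, because, as in cutting plane methods \cite{Kelley}, superfluous estimates remain valid. The idea of linearizing while retaining maxima or minima also appears in the generalized Newton method of Etessami, Stewart and Yannakakis \cite{ESY}, and the position of largest error is central in \cite{OpenAI,ACIT}.

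For the lower bound we make a succinct probability appear as an optimal mixed strategy of a $2\times2$ game with tiny entries. The simple stochastic game is then played at a still smaller scale, at which this mixed strategy hardly changes.

\subsubsection*{Structure of the paper}

Section~\ref{sec:pre} fixes notation and states the results we use. Section~\ref{sec:alg} presents the algorithms. Their convergence is proved in Section~\ref{sec:conv}. Section~\ref{sec:low} gives the lower bound and completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

\subsubsection*{Matrix Games}

Inequalities and absolute values of vectors and matrices are taken entrywise. We write $\norm{\cdot}$ for the maximum norm, $A_b$ for column $b$ of $A$, and $A+t$ for the matrix obtained by adding the scalar $t$ to every entry. The set of probability vectors in $\RR^k$ is $\Delta_k$. Logarithms are binary. We use these standard facts about the value $\val(A)$; for (b) see \cite{SS}.

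\begin{lemma}\label{lem:matrix}
\begin{enumerate}[(a)]
\item $\val$ is monotone, and $\val(sA+t)=s\val(A)+t$ for $s\geq0$. Hence it is nonexpansive in the maximum norm.
\item If $A$ has at most $k$ rows, then $\val(A)$ is the least value of a submatrix formed by at most $k$ columns. Symmetrically, if $A$ has at most $k$ columns, then $\val(A)$ is the greatest value of a submatrix formed by at most $k$ rows.
\item If $\min(a,d)\geq\max(b,c)$ and $a+d>b+c$, then
$\val\begin{pmatrix}a&b\\c&d\end{pmatrix}=\dfrac{ad-bc}{a+d-b-c}$.
\end{enumerate}
\end{lemma}

\subsubsection*{Shapley Games}

The \emph{size} of a game is the number of its rewards and transition probabilities. For $v\in\RR^N$, position $i$ of a Shapley game has the matrices
\[
A^i_{ab}(v)=c^i_{ab}+\sum_{j}p^{ij}_{ab}v_j,\qquad R^i(v)=A^i(v)-v_i ,
\]
where $c^i_{ab}$ is the reward and the $p^{ij}_{ab}\geq0$ are the transition probabilities. We speak of a \emph{$(B,\lambda)$-game} if always $\abs{c^i_{ab}}\leq B$ and $\sum_jp^{ij}_{ab}\leq1-\lambda$. Throughout, $B\geq1$ and $0<\lambda\leq1$. By Shapley's theorem, the value vector $v^*$ is the unique solution of the equations $\val R^i(v)=0$. It satisfies $\norm{v^*}\leq B/\lambda$.

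\begin{lemma}\label{lem:max}
In a $(B,\lambda)$-game, suppose that $M=w_i-v_i=\max_j(w_j-v_j)\geq0$. Then $R^i(v)\geq R^i(w)+\lambda M$.
\end{lemma}
\begin{proof}
Entry $(a,b)$ of $R^i(v)-R^i(w)$ equals $M-\sum_jp^{ij}_{ab}(w_j-v_j)\geq M-(1-\lambda)M$.
\end{proof}

\subsubsection*{Everett and Gillette Games}

A Shapley game becomes an Everett game if each reward is divided by the corresponding stop probability and paid on termination. An Everett game becomes a Gillette game if each terminal payment is turned into an absorbing position. Both transformations preserve values and order; see \cite[Section~2]{HKLMT}.

For a Gillette game $\Gamma$, let $\Gamma_\lambda$ be the Shapley game obtained by multiplying all transition probabilities by $1-\lambda$. We need the following bounds from \cite[Section~4.3]{HKLMT}. Sharper versions with explicit constants are in \cite{OB}.

\begin{theorem}[Hansen et al.]\label{thm:sep}
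There is an integer $C\geq1$ with the following property. Let $\Gamma$ be a Gillette game with $N$ positions, at most $m\geq2$ actions per player in each position, and rational data of bitsize at most $\tau\geq1$. Let $v$ and $v_\lambda$ be the value vectors of $\Gamma$ and $\Gamma_\lambda$, and put $E=\tau m^{CN^2}$.
\begin{enumerate}[(a)]
\item Every nonzero entry of $v$ has absolute value at least $2^{-E}$.
\item If $j\geq1$ and $0<\lambda\leq2^{-jE}$, then $\norm{v-\lambda v_\lambda}\leq2^{-j}$.
\end{enumerate}
\end{theorem}

\subsubsection*{Succinct Numbers and Simple Stochastic Games}

A \emph{straight-line program} computes rational numbers from $0$ and $1$ by field operations. Numbers computed in $s$ steps have bitsize $2^{O(s)}$. By carrying numerators and denominators separately, one can remove all divisions and reduce any comparison to \PosSLP{} \cite{ABKM}. In a succinct instance, the data of the game and the threshold are given by such programs, and they are promised to describe a valid game.

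A \emph{simple stochastic game} is a directed graph with a winning sink and a losing sink. Every other node has two successors and is a \emph{max}, \emph{min} or \emph{random} node. A random node chooses its successors with probabilities $P/(P+Q)$ and $Q/(P+Q)$, for positive integers $P,Q$ depending on the node. We always require the game to be \emph{stopping}: a sink is reached almost surely under every pair of pure stationary strategies. The values are then the unique solution of the local max, min and averaging equations, with values $1$ and $0$ at the sinks \cite{Condon}. In the problem \SSSG, the integers $P,Q$ are given by division-free straight-line programs, and we ask whether node~$1$ has value at least $1/2$.

\begin{lemma}\label{lem:oracle}
With an oracle for \SSSG{} one can solve \PosSLP{} in polynomial time. Moreover, given a succinct turn-based $(B,\lambda)$-game together with $B$ and $\lambda$, one can extend its straight-line program in polynomial time by $O(N^3)$ steps so that it computes the value vector.
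\end{lemma}
\begin{proof}
For the first claim, note that an integer $X$ is positive exactly when $P=X^2+X+1$ is at least $Q=X^2+2$. A single random node tests this.

For the second claim, replace an action with reward $c$ and stop probability $s$ by a lottery with the same transitions. On stopping, the lottery moves to the winning sink with probability $\frac12(1+\frac{\lambda c}{Bs})$, and otherwise to the losing sink. Delete branches of probability zero, and split all choices and lotteries into binary ones. This gives a succinct simple stochastic game in which the node of an action has value $\frac12(1+\frac{\lambda}{B}A^i_{ab}(v^*))$.

To compare the values $w,w'$ of two nodes, add a second copy of the game with the players exchanged and the sinks exchanged. A fair coin between the first node and the copy of the second has value $(w+1-w')/2$, so one query decides whether $w\geq w'$. In this way we find, in every position, an action that is optimal in $A^i(v^*)$. These actions give a nonsingular linear system for $v^*$, which we solve by Gaussian elimination.
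\end{proof}

\section{Algorithms}\label{sec:alg}

The algorithm is recursive in the order $k$. Constants in this section may depend on $k$, except in exponents, where the dependence is shown.

\subsubsection*{Networks}

It is convenient to allow several matrix games to be nested within one round of play.

\begin{definition}
A \emph{$k$-network} in variables $v_1,\dots,v_N$ is a sequence of gates whose arguments are variables or earlier gates. A \emph{linear gate} computes $c+\sum_jp_ju_j$ from its arguments $u_j$, where $p_j\geq0$ and $\sum_jp_j\leq1$. A \emph{game gate} computes the value of a matrix of arguments that has at most $k$ rows or at most $k$ columns. There are $N$ designated output gates, and they define a map $F\colon\RR^N\to\RR^N$. The network has \emph{parameters $(B,\lambda)$} if $\abs{c}\leq B$ in every linear gate and $\norm{F(v)-F(w)}\leq(1-\lambda)\norm{v-w}$ for all $v,w$. Its \emph{size} is the total number of gates and arguments.
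\end{definition}

Maxima and minima are game gates with one column or one row. A $(B,\lambda)$-game of order at most $k$ gives a $k$-network with parameters $(B,\lambda)$ whose fixed point is $v^*$. The next lemma is an approximate converse. Call a Shapley game \emph{$k$-normal} if each position is either turn-based or has a $k\times k$ matrix.

\begin{lemma}\label{lem:normal}
Given a $k$-network of size $n$ with parameters $(B,\lambda)$, and $0<\epsilon\leq1$, one can construct with $n^{O(k)}$ operations a $k$-normal $(B,\mu)$-game with $S=n^{O(k)}$ positions, where
\[
\mu=\frac{\epsilon\lambda^2}{8S^2B},
\]
such that the values of $N$ designated positions are within $\epsilon/2$ of the fixed point of the network.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:matrix}(b), replace every game gate by a minimum or maximum of $k\times k$ game gates, repeating rows or columns where necessary. Let $S$ be the resulting number of gates. Make each gate a position, identify $v_j$ with the position of output $j$, and multiply every argument by $1-\mu$. This is a $k$-normal $(B,\mu)$-game. Let $z$ be its value vector, let $\bar z$ be the restriction of $z$ to the outputs, and let $v$ be the fixed point of the network.

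All gates are nonexpansive. By induction on $t$, the entry of $z$ at the $t$th gate has absolute value at most $\norm{\bar z}+tB$, and it is within $t\mu\norm z$ of what this gate computes in the network on input $\bar z$. Hence
\[
\norm{\bar z-v}\leq\frac{\norm{\bar z-F(\bar z)}}{\lambda}\leq\frac{S\mu}{\lambda}\norm z .
\]
Likewise $\norm v\leq\norm{F(0)}/\lambda\leq SB/\lambda$. Since $S\mu/\lambda\leq1/2$, we get $\norm z\leq\norm{\bar z}+SB\leq\norm z/2+2SB/\lambda$. So $\norm z\leq4SB/\lambda$, and $\norm{\bar z-v}\leq4S^2B\mu/\lambda^2=\epsilon/2$.
\end{proof}

\subsubsection*{Lowering the order of a matrix game}

Let $k\geq2$. For $h\in\RR^k$ put $X_h=\{x\in\Delta_k: h^\tr x=0\}$.

\begin{definition}
A \emph{chart} is a triple $\omega=(h,r,W)$, where $h\in\RR^k$ is nonzero, $X_h$ is nonempty, $0\leq r\leq1/16$, and $W$ is a $k\times k$ matrix. For a $k\times k$ matrix $R$ define
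\begin{align*}
\phi_b(x,u)&=x^\tr R_b+u^\tr W_b-r\,x^\tr\abs{R_b-W_b},\\
\Phi_\omega(R)&=\max\bigl\{\min_b\phi_b(x,u) : x\in X_h,\ u\in\RR^k,\ \abs u\leq rx\bigr\}.
\end{align*}
\end{definition}

Player~I chooses $x$ on the hyperplane and adds a correction $u$ of relative size $r$. The correction is evaluated against the fixed matrix $W$, and the last term of $\phi_b$ pays for the difference between $W$ and $R$. Whenever $x\geq0$ and $\abs u\leq rx$, we have $\abs{u^\tr(R_b-W_b)}\leq r\,x^\tr\abs{R_b-W_b}$, and therefore
\begin{equation}\label{eq:sandwich}
(x+u)^\tr R_b-2r\,x^\tr\abs{R_b-W_b}\ \leq\ \phi_b(x,u)\ \leq\ (x+u)^\tr R_b .
\end{equation}

\begin{lemma}\label{lem:sound}
If $\eta\geq0$ and $\Phi_\omega(R)\geq-\eta$, then $\val(R)\geq-2\eta$.
\end{lemma}
\begin{proof}
For a maximizing pair $(x,u)$, the vector $x+u$ is nonnegative and its entries sum to at least $1/2$. Normalize it and apply the right inequality in \eqref{eq:sandwich}.
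\end{proof}

\begin{lemma}\label{lem:gadget}
Given a chart $\omega$, one can construct with $O(1)$ operations a sequence of $O(1)$ gates of a $(k-1)$-network that computes
\[
(A,t)\ \mapsto\ t+\tfrac12\Phi_\omega(A-t).
\]
Its additive constants are at most $\max_{a,b}\abs{W_{ab}}$ in absolute value. If $t$ changes by at most $d$ and the entries of $A$ by at most $(1-\lambda)d$, then the output changes by at most $(1-\lambda/4)d$.
\end{lemma}
\begin{proof}
Put $R=A-t$ and $\widehat R=R-r\abs{R-W}$. For fixed $x$, the minimax theorem gives
\[
\max_{\abs u\leq rx}\min_b\phi_b(x,u)=\min_{y\in\Delta_k}x^\tr\bigl(\widehat Ry+r\abs{Wy}\bigr).
\]
The function minimized on the right is linear in $y$ on each of the polytopes
\[
\{y\in\Delta_k:\sigma_a(Wy)_a\geq0\text{ for all }a\},\qquad\sigma\in\{-1,1\}^k,
\]
and these cover $\Delta_k$. So $y$ may be restricted to the set $Y$ of their vertices. This set has constant size and depends only on $W$.

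Since $h\neq0$, the polytope $X_h$ has dimension at most $k-2$. By Carath\'eodory's theorem, it is the union of the convex hulls of the sets $V$ of at most $k-1$ of its vertices. Consequently
\[
t+\tfrac12\Phi_\omega(R)=\max_V\ \val\Bigl(\ \sum_{a,b}x_ay_b\bigl(t+\tfrac12\widehat R_{ab}\bigr)+\tfrac r2\,x^\tr\abs{Wy}\ \Bigr)_{x\in V,\ y\in Y}.
\]
These matrices have at most $k-1$ rows. Their entries are linear gates in the quantities
\[
t+\tfrac12\widehat R_{ab}=\min\Bigl\{\tfrac{1+r}2\,t+\tfrac{1-r}2A_{ab}+\tfrac r2W_{ab},\ \ \tfrac{1-r}2\,t+\tfrac{1+r}2A_{ab}-\tfrac r2W_{ab}\Bigr\}.
\]
The two expressions in this minimum are linear gates that give weight at least $1/4$ to $A_{ab}$. So they change by at most $(1-\lambda/4)d$, and all later gates are nonexpansive. The vertices of $X_h$ and the set $Y$ are found by solving constantly many linear systems of constant size.
\end{proof}

\subsubsection*{Recursive refinement algorithm}

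The procedure Solve$_k$ (Algorithm~\ref{alg:solve}) approximates the fixed point of a $k$-network. For $k\geq2$ it calls Refine$_k$ (Algorithm~\ref{alg:refine}), which in turn calls Solve$_{k-1}$.

Given a $k$-normal $(B,\lambda)$-game with $N$ positions and an accuracy $0<\epsilon\leq1$, the procedure Refine$_k$ uses the following parameters:
\[
\gamma=\lambda\epsilon,\qquad D=\frac{5B}\lambda,\qquad r_j=2^{-2^j},\qquad J=\min\Bigl\{j\geq4:r_j<\frac\gamma{8D}\Bigr\},
\]
\[
\beta=1+r_4,\qquad Q=2^{J+16},\qquad h_q=(1,-\beta^q,0,\dots,0)\in\RR^k .
\]
Since $\beta^{2^{16}}\geq2$, we have $\beta^{-Q}\leq r_J$.

For each $k\times k$ position $i$, the procedure keeps a set $I_i$ of integers and a set $L_i$ of vectors in $\RR^k$. Let $\Omega_i$ be the set of all charts $(h,r,W)$ such that
\[
h\in L_i\cup\{h_q:q\in I_i\},\qquad r\in\{0,r_4,\dots,r_J\},\qquad W_1,\dots,W_k\in L_i .
\]
Put $\Psi_i=\max_{\omega\in\Omega_i}\Phi_\omega$ for these positions, and $\Psi_i=\val$ for turn-based positions. The current \emph{model} is the map
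\begin{equation}\label{eq:model}
F_i(v)=v_i+\tfrac12\Psi_i\bigl(R^i(v)\bigr),\qquad i=1,\dots,N.
\end{equation}
By Lemma~\ref{lem:gadget} it is a $(k-1)$-network. It has parameters $(D,\lambda/4)$ as long as all vectors in the sets $L_i$ have norm at most $D$. Lemma~\ref{lem:round} below shows that they do.

\begin{algorithm2e}[ht]
\caption{Solve$_k(F,B,\lambda,\epsilon)$\label{alg:solve}}
\KwIn{A $k$-network $F$ with parameters $(B,\lambda)$, and $0<\epsilon\leq1$.}
\KwOut{A vector within $\epsilon$ of the fixed point of $F$.}
Construct the $(B,\mu)$-game $\Gamma$ of Lemma~\ref{lem:normal}\;
\eIf{$k=1$}{$z\leftarrow$ the value vector of $\Gamma$, from the turn-based subroutine\;}{$z\leftarrow\text{Refine}_k(\Gamma,B,\mu,\epsilon/2)$\;}
\Return the designated entries of $z$\;
\end{algorithm2e}

\begin{algorithm2e}[ht]
\caption{Refine$_k(\Gamma,B,\lambda,\epsilon)$\label{alg:refine}}
\KwIn{A $k$-normal $(B,\lambda)$-game $\Gamma$ with $N$ positions, and $0<\epsilon\leq1$.}
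\KwOut{A vector within $\epsilon$ of the value vector of $\Gamma$.}
$I_i\leftarrow\{-Q,Q\}$ and $L_i\leftarrow\{0\}$ for every $k\times k$ position $i$\;
\For{$t\leftarrow1$ \KwTo $(2k+2)JN+1$}{
  $z^t\leftarrow\text{Solve}_{k-1}(F,D,\lambda/4,\gamma/32)$, where $F$ is the model \eqref{eq:model}\;
  \ForEach{$k\times k$ position $i$}{
    Add the $k$ columns of $R^i(z^t)$ to $L_i$\;
    $x\leftarrow$ an optimal strategy of Player~I in $R^i(z^t)$\;
    \If{$\beta^qx_2<x_1<\beta^{q'}x_2$ for consecutive elements $q,q'$ of $I_i$ with $q'-q\geq2$}{Add $(q+q')/2$ to $I_i$\;}
  }
}
\Return the entrywise maximum of the vectors $z^t$\;
\end{algorithm2e}

The distance between consecutive elements of $I_i$ is always a power of two, so the inserted midpoints are integers. The next proposition is proved in Section~\ref{sec:conv}.

\begin{proposition}\label{prop:refine}
If \textup{Solve}$_{k-1}$ meets its specification, then so does \textup{Refine}$_k$.
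\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Correctness of Solve$_k$ follows by induction from Lemma~\ref{lem:normal} and Proposition~\ref{prop:refine}. Let $T_k(n,\ell)$ be its cost on networks of size $n$ with $2+\log\log\frac{2B}{\lambda\epsilon}\leq\ell$. Here a call of the turn-based subroutine is charged the size of its input.

The game passed to Refine$_k$ has size $n^{O(k)}$, and its parameter $J$ is $\ell+O(\log n)$. The numbers $r_j$, and each power $\beta^q$, are computed with $O(J)$ operations by repeated squaring. There are $K=(n\ell)^{O(k)}$ rounds, and the sets $I_i$ and $L_i$ have $O(K)$ elements. So $\abs{\Omega_i}=O(JK^{k+1})$, and each model has size $(n\ell)^{O(k^2)}$. Therefore
\[
T_k(n,\ell)\leq(n\ell)^{O(k^2)}\cdot T_{k-1}\bigl((n\ell)^{O(k^2)},\ \ell+O(\log n)\bigr).
\]
As $T_1$ is polynomial, $T_k$ is bounded by a polynomial of degree $k^{O(k)}$.
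\end{proof}

\subsubsection*{The case of Gillette games}

\begin{proposition}\label{prop:upper}
For fixed $k$, the threshold problem for succinct Gillette games of order at most $k$ reduces in polynomial time to \SSSG. It also reduces to the threshold problem for succinct Shapley games of order at most $k$.
\end{proposition}
\begin{proof}
Subtract the threshold from all rewards, so that the question is whether $v_1\geq0$. If the input has length $s$, the data have bitsize at most $\tau=2^{O(s)}$. So the number $E$ of Theorem~\ref{thm:sep} has polynomially many bits. Compute $B=2^\tau$, $\lambda=2^{-(E+2)E}$ and $2^{-E-1}$ by repeated squaring.

By Theorem~\ref{thm:sep}, either $v_1\geq0$ or $v_1\leq-2^{-E}$, and $\norm{v-\lambda v_\lambda}\leq2^{-E-2}$. Hence $v_1\geq0$ if and only if $\lambda v_{\lambda,1}\geq-2^{-E-1}$. This is the second reduction.

For the first, apply Theorem~\ref{thm:alg} to $\Gamma_\lambda$ with $\epsilon=1$, obtaining a vector $z$. Then
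\[
\abs{v_1-\lambda z_1}\leq2^{-E-2}+\lambda<2^{-E-1},
\]
so $v_1\geq0$ if and only if $\lambda z_1>-2^{-E-1}$. Since $\log\log(2B/\lambda)=O(\log E)$, the computation takes polynomially many operations and subroutine calls. We simulate it by keeping all numbers in a single straight-line program. A field operation appends one step. Comparisons and subroutine calls are carried out by Lemma~\ref{lem:oracle}. The number of steps appended by a call depends only on the number of positions of the turn-based game, so the program keeps polynomial length.
\end{proof}

\section{Convergence bounds}\label{sec:conv}

\subsection{A single matrix game}

Fix a $k\times k$ matrix $R^*$ of value $0$ and an optimal strategy $x^*$ of Player~I in it. We measure vectors by the seminorm
\[
\norm w_*=\sum_ax^*_a\abs{w_a}.
\]
Call a vector $h$ \emph{$r$-good} if $h\neq0$ and $\abs{h^\tr x^*}\leq\frac r2\norm h_*$. The next lemma is the source of the second order convergence. No condition number of $R^*$ enters it.

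\begin{lemma}\label{lem:progress}
Let $0<r\leq1/16$, let $h$ be $r$-good, and let $W$ be any $k\times k$ matrix. Then $\omega=(h,r,W)$ is a chart. If $\gamma>0$, $R\geq R^*+\gamma$ and $\Phi_\omega(R)\leq\gamma/8$, then some column $b$ satisfies
\[
\gamma\ \leq\ \norm{R_b-R^*_b}_*\ \leq\ (x^*)^\tr R_b\ \leq\ 8r\,\norm{W_b-R^*_b}_* .
\]
\end{lemma}
\begin{proof}
Let $\sigma=h^\tr x^*/\norm h_*$, or $\sigma=0$ if $\norm h_*=0$. Then $\abs\sigma\leq r/2$. Define
\[
x_a=x^*_a(1-\sigma\sgn h_a),\qquad u=x^*-x .
\]
We have $h^\tr x=h^\tr x^*-\sigma\norm h_*=0$ and $x^*/2\leq x\leq2x^*$. Hence $\abs u\leq\frac r2x^*\leq rx$. With $c=\sum_ax_a\in[\frac12,2]$, the point $x/c$ lies in $X_h$. So $\omega$ is a chart, and $(x/c,u/c)$ is feasible in the definition of $\Phi_\omega$. It follows that $\phi_b(x,u)\leq c\gamma/8\leq\gamma/4$ for some $b$.

For this $b$ put $e=\norm{R_b-R^*_b}_*$, $s=(x^*)^\tr R_b$ and $w=\norm{W_b-R^*_b}_*$. Since $R_b-R_b^*\geq\gamma$ and $(x^*)^\tr R^*_b\geq0$, we have
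\[
s=(x^*)^\tr R^*_b+e\geq e\geq\gamma .
\]
The left inequality in \eqref{eq:sandwich}, together with $x\leq2x^*$, gives
\[
s\ \leq\ \frac\gamma4+4r(e+w)\ \leq\ \frac s4+\frac s4+4rw .
\]
Thus $s\leq8rw$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:refine}}

Consider a run of Refine$_k$ on a game with value vector $v^*$.

\begin{lemma}\label{lem:round}
In every round, the vector $z=z^t$ satisfies the following for all positions $i$.
\begin{enumerate}[(a)]
\item $\abs{\Psi_i(R^i(z))}\leq\gamma/8$.
\item $z_i\leq v^*_i+\epsilon$.
\item All entries of $R^i(z)$ and of $R^i(v^*)$ have absolute value at most $D$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the round. By (c) for the earlier rounds, the model $F$ has parameters $(D,\lambda/4)$, so $z$ is within $\gamma/32$ of its fixed point. Hence $\norm{F(z)-z}\leq\gamma/16$, which is (a).

By (a) and Lemma~\ref{lem:sound}, $\val R^i(z)\geq-\gamma/4$ for all $i$. Suppose that $M=\max_j(z_j-v_j^*)$ is nonnegative and attained at $i$. Lemma~\ref{lem:max} gives $0=\val R^i(v^*)\geq-\gamma/4+\lambda M$. This proves (b).

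The number $\Psi_i(R)$ is at least the least entry of $R$; for a $k\times k$ position, use the chart $(h_Q,0,0)$. Suppose that $M=\max_j(-z_j)$ is nonnegative and attained at $i$. Lemma~\ref{lem:max} gives $R^i(z)\geq R^i(0)+\lambda M\geq\lambda M-B$, so $\lambda M-B\leq\gamma/8$ by (a). Together with (b), this shows $\norm z\leq2B/\lambda$. The same bound holds for $v^*$, and (c) follows.
\end{proof}

Call a round \emph{informative for $i$} if
\[
v^*_i-z_i=\max_j(v^*_j-z_j)>\epsilon .
\]
In such a round, Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:above}
R^i(z)\geq R^i(v^*)+\gamma .
\end{equation}

\begin{lemma}\label{lem:count}
For each position $i$, at most $(2k+2)J$ rounds are informative for $i$.
\end{lemma}
\begin{proof}
If $i$ is turn-based, then \eqref{eq:above} would give $\Psi_i(R^i(z))\geq\gamma$, contrary to Lemma~\ref{lem:round}(a). So no round is informative for $i$.

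Now let $i$ be a $k\times k$ position. Put $R^*=R^i(v^*)$ and fix an optimal strategy $x^*$ in $R^*$ for the whole run. Say that a vector is \emph{available} if it belongs to $L_i\cup\{h_q:q\in I_i\}$. An available vector remains available, whatever happens in later rounds. In an informative round we write $R=R^i(z)$. Then $R\geq R^*+\gamma$, and $\Phi_\omega(R)\leq\gamma/8$ for all $\omega\in\Omega_i$.

\smallskip\noindent\emph{Step 1: after $J+17$ informative rounds, an $r_4$-good vector is available.}
In an informative round, consider the convex set
\[
G=\{x\in\Delta_k:\ x^\tr R_b>\gamma/8\text{ for all }b\}.
\]
It contains $x^*$, and hence also the optimal strategy $x$ computed by the algorithm. It is disjoint from $X_{h_q}$ for every $q\in I_i$, because $(h_q,0,0)\in\Omega_i$. So $x$ and $x^*$ lie strictly on the same side of each of these hyperplanes.

Suppose that $x_1^*\geq\beta^Qx_2^*$. Moving probability at most $\beta^{-Q}$ from row~$1$ to row~$2$ turns $x^*$ into a point of $X_{h_Q}$. This changes each payoff by at most $2D\beta^{-Q}<\gamma/4$. Since $x^*$ guarantees $\gamma$ in $R$, the new point lies in $G$, a contradiction. The case $x_1^*\leq\beta^{-Q}x_2^*$ is symmetric.

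Therefore $\beta^qx^*_2<x^*_1<\beta^{q'}x^*_2$ for two consecutive elements $q,q'$ of $I_i$, and the same inequalities hold for $x$. The algorithm halves this gap unless $q'=q+1$. The gap starts with length $2Q=2^{J+17}$ and never grows, so after $J+17$ informative rounds it has length~$1$. Then
\[
\frac{\abs{h_q^\tr x^*}}{\norm{h_q}_*}=\frac{x_1^*-\beta^qx_2^*}{x_1^*+\beta^qx_2^*}\leq\frac{\beta-1}2=\frac{r_4}2 .
\]

\smallskip\noindent\emph{Step 2: let an $r_j$-good vector $h$ be available, where $4\leq j\leq J$. If $j=J$, no further round is informative. If $j<J$, then after $2k+1$ further informative rounds an $r_{j+1}$-good vector is available.}
Write $r=r_j$. For each column $b$, let $w_b$ be the current distance from $R^*_b$ to $L_i$ in the seminorm $\norm\cdot_*$. These distances never increase. Since $0\in L_i$, we have $w_b\leq\norm{R^*_b}_*\leq D$.

In an informative round, let $W$ be a matrix whose columns lie in $L_i$ and attain these distances. Then $(h,r,W)\in\Omega_i$, and Lemma~\ref{lem:progress} gives a column $b$ with
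\begin{equation}\label{eq:gain}
\gamma\ \leq\ \norm{R_b-R^*_b}_*\ \leq\ (x^*)^\tr R_b\ \leq\ 8r\,w_b .
\end{equation}
For $j=J$ this is impossible, as $8r_JD<\gamma$.

Let $j<J$. The algorithm adds $R_b$ to $L_i$, so the new value of $w_b$ is at most $8r$ times the old one. Among $2k+1$ informative rounds, some column $b$ occurs three times. At its third occurrence, \eqref{eq:gain} gives
\[
\norm{R_b-R^*_b}_*\leq(x^*)^\tr R_b\leq(8r)^3\norm{R^*_b}_* .
\]
In particular $\norm{R_b}_*\geq\frac12\norm{R^*_b}_*$. Since $r\leq2^{-16}$,
\[
0<(x^*)^\tr R_b\leq2^{10}r^3\norm{R_b}_*\leq\frac{r^2}2\norm{R_b}_* .
\]
As $r^2=r_{j+1}$, the newly available vector $R_b$ is $r_{j+1}$-good.

\smallskip
In total there are at most $J+17+(2k+1)(J-4)\leq(2k+2)J$ informative rounds, where we used $k\geq2$.
\end{proof}

The algorithm runs $(2k+2)JN+1$ rounds. By Lemma~\ref{lem:count}, one of them is informative for no position, and in that round $z^t\geq v^*-\epsilon$. By Lemma~\ref{lem:round}(b), every round has $z^t\leq v^*+\epsilon$. So the entrywise maximum of the $z^t$ is within $\epsilon$ of $v^*$. This proves Proposition~\ref{prop:refine}.\qed

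\section{Lower bounds for concurrent reachability games}\label{sec:low}

In this section we reduce \SSSG{} to problem (i) of Theorem~\ref{thm:main}. We rescale payoffs so that Player~I receives $1$ on reaching the target and $-1$ otherwise. There are two absorbing positions, with values $1$ and $-1$. Every other position is a $2\times2$ matrix of positions. The only property of the value vector that we use is that the value of each such position equals the value of its matrix \cite{Everett}. We name positions by their values. Note that the matrices
\[
\begin{pmatrix}a&a\\b&b\end{pmatrix},\qquad\begin{pmatrix}a&b\\a&b\end{pmatrix},\qquad\begin{pmatrix}a&b\\b&a\end{pmatrix}
\]
have values $\max(a,b)$, $\min(a,b)$ and $\avg(a,b)=(a+b)/2$.

\subsection{Constants}

Acyclic games can do arithmetic on constants, which is the reason for the \PosSLP-hardness shown in \cite{AC}. We include the version we need. The representation by quotients is as in \cite{EY10}.

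A \emph{damped program} starts from the number $1$ and applies the operations $-u$, $(u+w)/2$ and $uw/8$. All its results lie in $[-1,1]$. By induction, the results of the first $s$ steps are integer multiples of $8^{1-2^s}$. The number $8^{1-2^s}$ itself is obtained by iterating $u\mapsto u^2/8$.

\begin{lemma}\label{lem:ratio}
Given division-free straight-line programs for positive integers $P$ and $Q$, one can construct in polynomial time a damped program of linear length for numbers $p,q>0$ with $p/q=P/Q$.
\end{lemma}
\begin{proof}
Represent each intermediate integer as a quotient $u/d$ of results with $d>0$. For a product of $u/d$ and $u'/d'$, take $uu'/8$ over $dd'/8$. For a sum or difference, take $(ud'/8\pm u'd/8)/2$ over $(dd'/8+0)/2$. Finally, if $P=u/d$ and $Q=u'/d'$, put $p=ud'/8$ and $q=u'd/8$.
\end{proof}

\begin{lemma}\label{lem:const}
Let a damped program with $s$ steps compute $u$. On top of any two positions with values $H\geq L$, one can build an acyclic game with $O(s)$ positions, one of which has value $\frac{1+u}2H+\frac{1-u}2L$.
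\end{lemma}
\begin{proof}
By Lemma~\ref{lem:matrix}(a) we may assume $H=1$ and $L=-1$. For each result we keep positions for it and for its negative. Negation and averaging are then immediate. For a product of $u$ and $w$, put $f=(u-w)/2$ and $g=(u+w)/2$. The entries of
\[
\frac12\begin{pmatrix}1+f&-1-g\\-1+g&1-f\end{pmatrix}
\]
are obtained by averaging. By Lemma~\ref{lem:matrix}(c), this matrix has value $(g^2-f^2)/8=uw/8$. Replacing $u$ by $-u$ gives the negative.
\end{proof}

\subsection{Tiny rewards}

A reachability game has no rewards along the way. We now imitate a tiny reward followed by a return to a given position. The chain of games we use is a variant of the game Purgatory of Hansen, Kouck\'y and Miltersen \cite{HKM}.

\begin{lemma}\label{lem:reward}
Let $K=2^j\geq4$, $\delta=1/(2^K-1)$ and $0<\kappa\leq1/(5K)$. Let a damped program with $s$ steps compute $u$. On top of the two absorbing positions and any position with value $v\in[-\kappa,\kappa]$, one can build an acyclic game with $O(j+s)$ positions, one of which has value within $10K\delta\kappa$ of $v+\delta u$.
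\end{lemma}
\begin{proof}
Define $H_0=1$, $L_0=-1$, and
\[
H_{t+1}=\val\begin{pmatrix}H_t&v\\-1&H_t\end{pmatrix},\qquad
L_{t+1}=\val\begin{pmatrix}1&L_t\\L_t&v\end{pmatrix}.
\]
By Lemma~\ref{lem:matrix}(c), the differences $d_t=H_t-v$ are positive and satisfy $d_{t+1}=d_t^2/(2d_t+1+v)$. Equivalently,
\[
1+\frac{1+v}{d_{t+1}}=\Bigl(1+\frac{1+v}{d_t}\Bigr)^2 .
\]
Hence $H_j=v+d(v)$, and by symmetry $L_j=v-d(-v)$, where
\[
d(v)=\frac{1+v}{\bigl(2/(1-v)\bigr)^K-1},\qquad d(0)=\delta .
\]
For $\abs v\leq1/2$ we have $(2/(1-v))^K\geq2$, and therefore $\abs{d'(v)/d(v)}\leq2+4K\leq5K$. Thus for $\abs v\leq\kappa$,
\[
\abs{d(\pm v)-\delta}\leq\delta(e^{5K\kappa}-1)\leq10K\delta\kappa .
\]
Now apply Lemma~\ref{lem:const} to $H_j$ and $L_j$. The resulting value is $v+\frac{1+u}2d(v)-\frac{1-u}2d(-v)$, which has the required accuracy.
\end{proof}

\subsection{Simulating succinct probabilities}

\begin{theorem}\label{thm:lower}
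There is a polynomial time many-one reduction from \SSSG{} to the threshold problem for deterministic concurrent reachability games with two actions per player.
\end{theorem}
\begin{proof}
Let the given game have $n$ nodes and value vector $w^*$. For each random node, construct numbers $p,q$ by Lemma~\ref{lem:ratio}.

\smallskip\noindent\emph{Parameters.}
Choose $t\geq4$, linear in the input length, such that $Z=2^{2^t}$ has three properties:
\begin{itemize}
\item all the numbers $p,q$ are at least $1/Z$;
\item under every pair of pure stationary strategies, the expected number of moves is at most $Z$;
\item either $w_1^*\geq1/2$ or $w_1^*\leq1/2-1/Z$.
\end{itemize}
The first holds by the bound on results of damped programs. For the second, note that if $\pi$ is the least transition probability, then a sink is reached within $n$ moves with probability at least $\pi^n$. The third follows from Cramer's rule, applied to the linear system of a pair of optimal strategies.

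Put $K=2^{t+3}$ and
\[
\delta=\frac1{2^K-1}=\frac1{Z^8-1},\qquad\kappa=Z^{-24},\qquad\theta=\frac{1-Z^{-3}}2,\qquad\zeta=10K\delta\kappa .
\]
Then $K\leq Z$, $\zeta\leq\kappa\leq1/(5K)$ and $2\kappa<\delta/Z$. Since $8^{1-2^t}=8Z^{-3}$ and $8^{1-2^{t+3}}=8\kappa$, the numbers $\kappa$ and $-\kappa\theta$ have damped programs of length $O(t)$. Lemma~\ref{lem:const} provides positions with the values $0$, $\kappa$ and $-\kappa\theta$.

\smallskip\noindent\emph{Construction.}
Each node $i$ gets a position $v_i$. For the winning and losing sinks these are the constants $\kappa$ and $0$. For a max or min node, $v_i$ is the maximum or minimum of the positions of its successors.

Let $i$ be a random node that moves to $j$ and $l$ with probabilities proportional to $p$ and $q$. For $u\in\{\pm p,\pm q\}$, let $[u]$ be the position that Lemma~\ref{lem:reward} builds on top of $v_i$. Define
\[
g_i=\val\begin{pmatrix}\avg(v_j,[q])&\avg(v_i,[-p])\\ \avg(v_i,[-q])&\avg(v_l,[p])\end{pmatrix},\qquad v_i=\max\bigl(0,\min(\kappa,g_i)\bigr).
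\]
The starting position is $\avg(v_1,-\kappa\theta)$. The game has polynomial size. We show that the starting position has nonnegative value if and only if $w_1^*\geq1/2$.

\smallskip\noindent\emph{The equation at a random node.}
The positions of sinks and random nodes have values in $[0,\kappa]$. A stopping game has no cycle consisting only of max and min nodes, so all $v_i$ lie in $[0,\kappa]$. Put $w_i=v_i/\kappa$.

At a random node $i$, let $X=v_j-v_i$ and $Y=v_l-v_i$. By Lemma~\ref{lem:reward},
\[
2(g_i-v_i)=\val\begin{pmatrix}\delta q+X+e_1&-(\delta p+e_3)\\-(\delta q+e_4)&\delta p+Y+e_2\end{pmatrix},\qquad\abs{e_1},\dots,\abs{e_4}\leq\zeta .
\]
The diagonal entries are positive and the other two are negative. By Lemma~\ref{lem:matrix}(c), $g_i-v_i$ has the sign of the determinant, which equals
\[
\delta(pX+qY)+\delta(pe_1+qe_2-qe_3-pe_4)+(X+e_1)(Y+e_2)-e_3e_4 .
\]
The terms after the first sum to at most $4\delta\zeta+5\kappa^2$ in absolute value. After division by $\delta\kappa(p+q)$, the determinant therefore differs from
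\[
\rho_i=\frac{pw_j+qw_l}{p+q}-w_i
\]
by at most $Z(40K\delta+5\kappa/\delta)\leq Z^{-5}$. So $g_i\geq v_i$ implies $\rho_i\geq-Z^{-5}$, and $g_i\leq v_i$ implies $\rho_i\leq Z^{-5}$. If $g_i>v_i$, then $w_i=1$ and hence $\rho_i\leq0$. If $g_i<v_i$, then $w_i=0$ and hence $\rho_i\geq0$. In all cases $\abs{\rho_i}\leq Z^{-5}$.

\smallskip\noindent\emph{Conclusion.}
At each max node choose a successor that is optimal for $w$, and at each min node one that is optimal for $w^*$. The vector $w-w^*$ vanishes at the sinks. At every other node, it exceeds its expectation after one move under these strategies by at most $Z^{-5}$. Summing over the moves gives $w-w^*\leq Z\cdot Z^{-5}$. Exchanging the roles of $w$ and $w^*$ gives $\norm{w-w^*}\leq Z^{-4}$.

If $w^*_1\geq1/2$, it follows that $w_1>\theta$. If $w^*_1\leq1/2-1/Z$, it follows that $w_1<\theta$. The starting position has value $\kappa(w_1-\theta)/2$, so its sign gives the answer. In the usual scale of reachability probabilities, the threshold is $1/2$.
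\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Problem (i) is a special case of (ii). Problem (ii) reduces to (iii) by the transformation in Section~\ref{sec:pre}, and (iii) is a special case of the problem for succinct Gillette games. That problem reduces to (v) by Proposition~\ref{prop:upper}, and (v) reduces to (i) by Theorem~\ref{thm:lower}. Finally, the three problems in (iv) are equivalent to one another, by the transformations in Section~\ref{sec:pre} and the second statement of Proposition~\ref{prop:upper}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ABKM} E.~Allender, P.~B\"urgisser, J.~Kjeldgaard-Pedersen, and P.~B. Miltersen. On the complexity of numerical analysis. \emph{SIAM J. Comput.}, 38, 2009.

\bibitem{AM} D.~Andersson and P.~B. Miltersen. The complexity of solving stochastic games on graphs. In \emph{ISAAC}, 2009.

\bibitem{AC} A.~Asadi and K.~Chatterjee. The computational complexity of concurrent stochastic games: Exact value and approximation. arXiv:2611.30447, 2026.

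\bibitem{ACIT} A.~Asadi, K.~Chatterjee, R.~Ibsen-Jensen, and P.~Totzke. Approximating the values of concurrent stochastic games in polynomial time. arXiv:2612.28612, 2026.

\bibitem{RMDP} \emph{The complete computational complexity of discounted robust Markov decision processes}. arXiv:2612.22698, 2026.

\bibitem{Condon} A.~Condon. The complexity of stochastic games. \emph{Inform. and Comput.}, 96, 1992.

\bibitem{ESY} K.~Etessami, A.~Stewart, and M.~Yannakakis. Polynomial time algorithms for branching Markov decision processes and probabilistic min(max) polynomial Bellman equations. In \emph{ICALP}, 2012.

\bibitem{EY08} K.~Etessami and M.~Yannakakis. Recursive concurrent stochastic games. \emph{Log. Methods Comput. Sci.}, 4, 2008.

\bibitem{EY10} K.~Etessami and M.~Yannakakis. On the complexity of Nash equilibria and other fixed points. \emph{SIAM J. Comput.}, 39, 2010.

\bibitem{Everett} H.~Everett. Recursive games. In \emph{Contributions to the Theory of Games III}. Princeton University Press, 1957.

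\bibitem{Gillette} D.~Gillette. Stochastic games with zero stop probabilities. In \emph{Contributions to the Theory of Games III}. Princeton University Press, 1957.

\bibitem{HKLMT} K.~A. Hansen, M.~Kouck\'y, N.~Lauritzen, P.~B. Miltersen, and E.~P. Tsigaridas. Exact algorithms for solving stochastic games. Full version, arXiv, February 2012. Extended abstract in \emph{STOC}, 2011.

\bibitem{HKM} K.~A. Hansen, M.~Kouck\'y, and P.~B. Miltersen. Winning concurrent reachability games requires doubly-exponential patience. In \emph{LICS}, 2009.

\bibitem{Kelley} J.~E. Kelley, Jr. The cutting-plane method for solving convex programs. \emph{J. Soc. Indust. Appl. Math.}, 8, 1960.

\bibitem{LXF} T.~Lu, H.~Xiao, and Q.~Fang. A polynomial algorithm for stochastic mean-payoff games with a fixed number of random positions. arXiv:2611.35463, 2026.

\bibitem{McCormick} G.~P. McCormick. Computability of global solutions to factorable nonconvex programs: Part I. \emph{Math. Programming}, 10, 1976.

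\bibitem{MN} J.-F. Mertens and A.~Neyman. Stochastic games. \emph{Internat. J. Game Theory}, 10, 1981.

\bibitem{OB} M.~Oliu-Barton. New algorithms for solving zero-sum stochastic games. \emph{Math. Oper. Res.}, 46, 2021.

\bibitem{OpenAI} OpenAI. Strongly polynomial linear programming. Preprint, November 2026.

\bibitem{PA} M.~A. Pollatschek and B.~Avi-Itzhak. Algorithms for stochastic games with geometrical interpretation. \emph{Management Sci.}, 15, 1969.

\bibitem{Shapley} L.~S. Shapley. Stochastic games. \emph{Proc. Natl. Acad. Sci. USA}, 39, 1953.

\bibitem{SS} L.~S. Shapley and R.~N. Snow. Basic solutions of discrete games. In \emph{Contributions to the Theory of Games I}. Princeton University Press, 1950.

\bibitem{Tiwari} P.~Tiwari. A problem that is easier to solve on the unit-cost algebraic RAM. \emph{J. Complexity}, 8, 1992.

\bibitem{Wal} J.~van der Wal. Discounted Markov games: Generalized policy iteration method. \emph{J. Optim. Theory Appl.}, 25, 1978.

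\bibitem{Zwick} U.~Zwick. Improved subexponential analysis of the Random-Action-Removal algorithm for 2-player turn-based games and non-binary AUSOs. arXiv:2607.06334, 2026.

\end{thebibliography}
\end{document}
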